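\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,longtable}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cC}{{\mathfrak C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\PG}{{\rm PG}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}

\title{Line-transitive point-imprimitive linear spaces with
$\gcd(k,r)$ at most eight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2007, Betten, Delandtsheer, Law, Niemeyer, Praeger and Zhou determined the
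finite linear spaces, with $k$ points on each line and $r$ lines on each point,
that have a line-transitive, point-imprimitive automorphism group and satisfy
$\gcd(k,r)\leq 8$. Their proof passes 1207 candidate parameter sequences through
a series of computer programs. We give a short proof that needs no programs. The
main new step shows that, if $k$ had a common factor with the number of points,
then the stabiliser of a class of imprimitivity would act faithfully on that
class. Together with a list of parameters obtainable by hand, and published facts
about primitive groups, this yields a contradiction. Hence $k\leq8$, and the
earlier theorem of Camina and Mischke applies.
\end{abstract}

\begin{center}
\begin{tabular}{|ll|}\hline
1&Introduction\\
2&Basic facts about linear spaces and primitive groups\\
3&Outline of the proof\\
4&Parameter restrictions and the top and bottom groups\\
5&Faithfulness of the action on a class\\
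6&Analysing the $G$-normal and quasiprimitive cases\\
A&Appendix: the parameter list\\ \hline
\end{tabular}
\end{center}

\section{Introduction}

In a \emph{finite linear space} $\cS=(\cP,\cL)$, the lines are subsets of a finite
point set $\cP$, each of size at least two, and every pair of points belongs to a
unique line. We consider groups $G\leq\Aut(\cS)$ that are transitive on $\cL$. By
a theorem of Block~\cite{Block}, such a group is transitive on $\cP$ as well. We
write $v$ for the number of points, $k$ for the size of a line and $r$ for the
number of lines on a point, and we always take $\cS$ to be \emph{non-trivial},
meaning that $2<k<v$. The group $G$ is \emph{point-imprimitive} if it preserves a
partition of $\cP$ with more than one class and more than one point in each class.
We call such a partition non-trivial.

Fang and Li~\cite{FangLi} showed that, when $G$ is line-transitive and
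point-imprimitive, $v$ is bounded in terms of $k^{(r)}:=\gcd(k,r)$. Camina and
Mischke~\cite{CM} found all the examples with $k\leq8$. Later, Betten,
Delandtsheer, Law, Niemeyer, Praeger and Zhou~\cite{BDLNPZ} reached the same
conclusion assuming only that $k^{(r)}\leq 8$. The purpose of this paper is to give
a simpler proof of their theorem.

\begin{theorem}[Betten et al.~\cite{BDLNPZ}]\label{main}
Let $\cS$ be a non-trivial finite linear space with $k^{(r)}\leq8$. If some
subgroup of $\Aut(\cS)$ is line-transitive and point-imprimitive, then $\cS$ is one
of the following:
\begin{enumerate}
\item[(a)] $\PG(2,4)$ or $\PG(2,7)$;
\item[(b)] the Mills design or the Colbourn--McCalla design, where $(v,k)=(91,6)$;
\item[(c)] one of the $467$ designs of {\rm\cite{NNOPP}}, where $(v,k)=(729,8)$.
\end{enumerate}
\end{theorem}

The proof in~\cite{BDLNPZ} develops a structure theory for the kernel of the action
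on the classes. It uses eight algorithms to generate and test 1207 combinations of
parameters and intersection types, and then treats the survivors. The
classification has since been extended to $k^{(r)}\leq10$ by Guan, Tian and
Zhou~\cite{GTZ}, and to $k^{(r)}\leq12$ by Hao, Guan and Wang~\cite{HGW}. Those
papers treat the new values of $k^{(r)}$, and we know of no second proof of
Theorem~\ref{main}.

Like~\cite{BDLNPZ}, we quote~\cite{CM} for $k\leq8$. For larger $k$ our main tool
is Proposition~\ref{faithful}: only the identity of $G$ fixes a class pointwise.
The closest earlier result is that of Camina and Praeger~\cite{CP}, who proved this
for the elements of a normal subgroup whose orbits are the classes. Having it for
all of $G$ lets us dispense with the enumeration of intersection types, the
structure theory of the kernel, and all machine computation with groups.

\section{Basic facts about linear spaces and primitive groups}\label{sect:basic}

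Let $G$ be line-transitive on $\cS$, and let $b=|\cL|$. Then $v-1=r(k-1)$ and
$vr=bk$, and $r\geq k$ by Fisher's inequality. Since $v$ and $r$ are coprime, $k$
is the product of $k^{(r)}$ and $k^{(v)}:=\gcd(k,v)$. We abbreviate
\[
n:=k^{(r)},\qquad u:=k^{(v)},\qquad s:=r/n .
\]
(In \cite{BDLNPZ}, $s$ is called $b^{(r)}$.) Thus
\[
k=nu,\qquad r=ns,\qquad b=vs/u,\qquad s\geq u,\qquad \gcd(ns,v)=1 .
\]

\subsection{Point partitions and the Fang--Li parameters}

Let $\cC$ be a non-trivial $G$-invariant partition of $\cP$ with $d$ classes of size
$c$, and let $C\in\cC$. We write $G_C$ and $G_{(C)}$ for the setwise and pointwise
stabilisers of $C$, and $G_{(\cC)}$ for the kernel of $G$ on $\cC$. The \emph{bottom
group} is $G^C=G_C/G_{(C)}$ and the \emph{top group} is $G^\cC=G/G_{(\cC)}$. Let
$d_i$ be the number of classes that meet a given line in exactly $i$ points.

The next two lemmas are known, and we include their short proofs.

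\begin{lemma}[see Fang and Li~\cite{FangLi}, and \cite{DD,DNP}]\label{count}
The following hold.
\begin{enumerate}
\item[(i)] For each $G$-invariant set $\Delta$ of ordered pairs of distinct points,
there is an integer $e$ such that every point is the first entry of $es$ pairs of
$\Delta$, and every line contains $eu$ pairs of $\Delta$.
\item[(ii)] Every non-trivial subdegree of $G^C$ or $G^\cC$ is a multiple of $s$, and
$cds$ divides $|G|$. In particular, $c=\gamma s+1$ and $d=\delta s+1$ for some
positive integers $\gamma,\delta$.
\item[(iii)] $\sum_i i(i-1)d_i=\gamma u$, both $\gamma u$ and $\delta u$ are even, and
\begin{equation}\label{eq:FL}
\gamma+\delta+\gamma\delta s=n(nu-1).
\end{equation}
\item[(iv)] Exactly $csd_i/u$ lines meet $C$ in $i$ points, and $u$ divides both
$cd_i$ and $id_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two numbers are $|\Delta|/v$ and $|\Delta|/b$. Their ratio is $s/u$, which
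is in lowest terms.

(ii) By (i), $s$ divides every non-trivial subdegree of $G$ on $\cP$. This gives the
claims about $G^C$ and $|G|$. The classes in a non-trivial suborbit of $G^\cC$ of
length $\ell$ cover $c\ell$ points, so $s$ divides $c\ell$, and hence $\ell$.

(iii) Apply (i) to the pairs that lie within a class. This gives the first equation,
so $\gamma u$ is even. Dividing $cd-1=r(k-1)$ by $s$ gives (\ref{eq:FL}). Multiplying
(\ref{eq:FL}) by $u$ gives $\delta u=k(k-1)-\gamma ud$, which is even.

(iv) The number of such lines is $bd_i/d=csd_i/u$. Each point of $C$ lies on
$isd_i/u$ of them. Both numbers are integers, and $\gcd(s,u)=1$.
\end{proof}

\begin{lemma}[Camina and Siemons~\cite{CS}, Davies~\cite{Davies}]\label{fix}
Let $1\neq E\leq G$.
\begin{enumerate}
\item[(i)] A point outside $\Fix(E)$ lies on at most one line containing two or more
points of $\Fix(E)$. Consequently $|\Fix(E)|<2r$.
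\item[(ii)] If $n>1$, then every involution in $G$ fixes a point.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A line containing two fixed points is $E$-invariant, and a point on two invariant
lines is fixed. Counting along the lines through a point that is not fixed gives
$|\Fix(E)|\leq(r-1)+(k-1)$.

(ii) If an involution $t$ fixes no point, then the lines joining $\alpha$ to
$\alpha^t$, for $\alpha\in\cP$, partition $\cP$. Then $k$ divides $v$, and $n=1$.
\end{proof}

\subsection{Results quoted from the literature}\label{sub:quoted}

The first result is stated with the uniqueness of the projective planes of orders 4
and 7 taken into account (see \cite{Hall} for order 7).

\begin{theorem}[Camina and Mischke~\cite{CM}]\label{thm:CM}
A non-trivial linear space with $k\leq8$ that has a line-transitive, point-imprimitive
automorphism group is one of the spaces in Theorem~{\rm\ref{main}(a)--(c)}.
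\end{theorem}

The remaining results concern groups alone. We use the solubility of groups of odd
order~\cite{FT}. We also use the O'Nan--Scott theorem~\cite[Theorem 4.1A]{DM} in the
following form. If a primitive group is neither affine nor almost simple, then either
its degree is a power of the order of a non-abelian simple group, or it lies in
$S_m\wr S_a$ in product action of degree $m^a$, where $m\geq5$ and $a\geq2$.

\begin{theorem}[see Cameron~\cite{Cam}]\label{thm:2t}
An almost simple $2$-transitive group of degree $m$, with socle $T$ and point
stabiliser $M$, satisfies one of the following.
\begin{enumerate}
\item[(i)] $T$ is $\PSL(2,q)$, $\PSU(3,q)$, ${\rm Sz}(q)$ or ${\rm Ree}(q)'$, and for
the prime $p$ dividing $q$, the number $m-1$ is a power of $p$ and $O_p(M)\neq1$.
\item[(ii)] $T=\PSL(a,q)$ with $a\geq3$, $m=(q^a-1)/(q-1)$, and $M$ has an elementary
abelian normal subgroup of order $q^{a-1}$.
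\item[(iii)] $T=A_m$.
\item[(iv)] $T=\Sp(2a,2)$ with $a\geq3$, $m=2^{a-1}(2^a\pm1)$, and
$M={\rm O}^\pm(2a,2)$.
\item[(v)] $T$ is the Mathieu group $M_m$, or $(T,m)$ is one of $(\PSL(2,11),11)$,
$(M_{11},12)$, $(A_7,15)$, $(HS,176)$, $(Co_3,276)$.
\end{enumerate}
\end{theorem}

From the list of primitive groups of degree less than 2500 we need only the following
information on degrees and socles.

\begin{theorem}[Roney-Dougal~\cite{RD}]\label{thm:RD}
Let $X$ be a primitive group of degree $m$.
\begin{enumerate}
\item[(i)] If $m\in\{34,76,82,134\}$, then either $X\geq A_m$, or $m=82$ and $X$ has
socle $\PSL(2,81)$, acting on the projective line.
\item[(ii)] If $X$ is almost simple, then it is $2$-transitive whenever $m$ is one of
\begin{quote}\rm\raggedright
17, 22, 29, 33, 34, 64, 69, 73, 76, 81, 82, 86, 88, 96, 115, 133, 134, 137, 139, 141,
142, 157, 160, 209, 217, 249, 288, 361, 373, 377, 379, 381, 382, 429, 471, 536, 552,
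576, 584, 592, 609, 872, 876, 970, 1060, 1241, 1341, 1548, 1556, 1630, 1752, 2119, 2200.
\end{quote}
\item[(iii)] If $X$ is almost simple but not $2$-transitive, and $m$ is one of
$21$, $40$, $45$, $85$, $136$, $276$, $369$, $528$, $657$, then the socle of $X$
appears against that degree in Table~{\rm\ref{tab:socles}}.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{index}
Let $T$ be a non-abelian simple group with a subgroup of index $\ell>1$.
\begin{enumerate}
\item[(i)] {\rm\cite[Lemma 7.7]{GMP}} $|\Out(T)|\leq3\log_2\ell$.
\item[(ii)] {\rm\cite[Section 5.2]{DM}} For $m\geq10$, a faithful primitive action of
$A_m$ or $S_m$ has degree $m$, degree $\binom m2$, or degree at least $\binom m3$. So
if $T=A_m$ and $\ell<\binom m2$, then $m$ divides $\ell$.
\item[(iii)] {\rm(Dickson, see \cite[II.8.27]{Hup})} If $T=\PSL(2,p)$ for a prime
$p>60$, and $\ell<\binom p2$, then $p+1$ divides $\ell$.
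\item[(iv)] {\rm\cite{ATLAS}} If $T=HS$ and $\ell\leq3500$, then $\ell=100$ or $44$
divides $\ell$.
\end{enumerate}
\end{lemma}

For (iv), the maximal subgroups of $HS$ of index at most 3500 have index 100, 176 or
1100. The first of these is $M_{22}$, whose proper subgroups of index at most 35 all
have index 22.

\section{Outline of the proof}

If $u=1$ then $k=k^{(r)}$, and Theorem~\ref{thm:CM} applies. Our task is therefore to
show that the following cannot hold.

\medskip\noindent
{\sc Hypothesis.}\quad The group $G\leq\Aut(\cS)$ is line-transitive on the non-trivial
linear space $\cS$, with $n\leq8$ and $u\geq2$, and $\cC$ is a non-trivial
$G$-invariant partition of $\cP$. The notation is that of Section~\ref{sect:basic}, and
$H:=G_C$.

\medskip\noindent
No special choice of $\cC$ is made, so whatever we prove applies to every such
partition. There are three steps.

\smallskip\noindent
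{\sc Step 1.}\quad We list the numerical parameters, and deduce that the top and bottom
groups are primitive (Section~\ref{sect:params}).

\smallskip\noindent
{\sc Step 2.}\quad We count the lines meeting $C$ in at least two points, and deduce
that $H$ is faithful on $C$ (Section~\ref{sect:faithful}).

\smallskip\noindent
{\sc Step 3.}\quad Faithfulness forces the centraliser of a non-trivial intransitive
normal subgroup to have odd order, and this excludes such subgroups. Then $G$ is almost
simple and primitive on $\cC$, and its stabiliser $H$ is itself a primitive group of
degree $c$. We show that this is impossible (Section~\ref{sect:cases}).

\section{Parameter restrictions and the top and bottom groups}\label{sect:params}

The equation used in the next proof is an exact form of a divisibility condition of
Fang and Li~\cite{FangLi}.

\begin{proposition}\label{list}
Under the {\sc Hypothesis}, the parameters form one of the $99$ entries of
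Appendix~{\rm\ref{appx}}, up to interchanging $(\gamma,c)$ with $(\delta,d)$. In
particular $n\geq3$, $s\geq3$ and $\gamma,\delta\leq38$.
\end{proposition}

\begin{proof}
Since $s$ and $u\geq2$ are coprime, $s>u$. As $u$ divides $v=1+ns(nu-1)$, we may write
$ns=uw+1$ for an integer $w$, and then $w\geq n+(n-1)/u$. Multiplying (\ref{eq:FL}) by
$n$ gives
\begin{equation}\label{eq:z}
(n+\gamma)(n+\delta)=uz,\qquad\text{where}\quad z:=n^3-\gamma\delta w .
\end{equation}
Since $z>0$ we have $n>1$. Hence $w\geq n+1$, and so $\gamma\delta\leq n^2-n$. If $n$
is even, then $u$ is odd, so $\gamma$ and $\delta$ are even. If $n$ is prime and
divides one of $\gamma,\delta$, then by (\ref{eq:FL}) it divides both, which the bound
on $\gamma\delta$ forbids.

All these conditions are symmetric in $\gamma$ and $\delta$, and they leave 139 triples
$(n,\gamma,\delta)$ with $\gamma\leq\delta$. For each triple, take the proper divisors
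$z$ of $(n+\gamma)(n+\delta)$ with $z\equiv n^3\pmod{\gamma\delta}$. Each $z$
determines $u$ by (\ref{eq:z}), and then $s$ by (\ref{eq:FL}). Retain the cases in
which $s$ is an integer greater than $u$, and $\gamma u$ and $\delta u$ are even. The
outcome is Appendix~\ref{appx}.

For example, if $(n,\gamma,\delta)=(7,2,19)$, then $z$ divides $234$ and
$z\equiv1\pmod{38}$. So $z=1$ or $39$, and $(u,s)=(234,301)$ or $(6,7)$.
\end{proof}

From now on `the list' means Appendix~\ref{appx}, with each entry read in both orders.

\begin{lemma}\label{prim}
Under the {\sc Hypothesis}, let $(X,\varepsilon)$ be $(G^C,\gamma)$ or $(G^\cC,\delta)$.
\begin{enumerate}
\item[(i)] $X$ is primitive.
\item[(ii)] $X$ is affine or almost simple.
\item[(iii)] {\rm(Compare Li and Liu~\cite{LiLiu}.)} $X$ is $2$-transitive if
$\varepsilon=1$, and also if $\varepsilon=2$, $s$ is odd and $X$ is almost simple.
\end{enumerate}
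\end{lemma}

\begin{proof}
(i) Suppose that another non-trivial invariant partition, with classes of size $c'$,
properly refines $\cC$. Then $c'$ and $c/c'$ both exceed 1 and are congruent to 1
modulo $s$. Hence $c\geq(s+1)^2$, that is, $\gamma\geq s+2$. By the list, $(c,s)$ is
one of
\[
(33,4),\ (34,3),\ (76,5),\ (134,7),\ (209,13),\ (361,15),\ (552,19),
\]
and in no case does $c$ have such a factorisation. So no non-trivial invariant
partition properly refines another, and both $G^C$ and $G^\cC$ are primitive.

(ii) No value of $c$ or $d$ in the list is a power of the order of a non-abelian simple
group (see~\cite{ATLAS} for the orders). The values of the form $m^a$, with $m\geq5$
and $a\geq2$, are
\[
6^2,\ 8^2,\ 9^2,\ 12^2,\ 18^2,\ 19^2,\ 24^2,\ 7^3 .
\]
If $X\leq S_m\wr S_a$, then the $a(m-1)$ tuples that differ from a given tuple in one
coordinate form a union of suborbits, so $s$ divides $a(m-1)$. This fails in each case.
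Now apply the O'Nan--Scott theorem.

(iii) For $\varepsilon=1$ this follows from Lemma~\ref{count}(ii). In the other case, if
$X$ is not 2-transitive, then it has two non-trivial orbitals, each of valency $s$. One
of them is symmetric, because $X$ contains an involution. It defines a regular graph of
odd valency $s$ on $2s+1$ vertices, which is impossible.
\end{proof}

\section{Faithfulness of the action on a class}\label{sect:faithful}

The first lemma holds in the setting of Section~\ref{sect:basic}, with no bound on $n$.

\begin{lemma}\label{secant}
Suppose that $c\geq2n$ and $G_{(C)}\neq1$. Let $i\geq2$ be such that $d_i>0$, and put
$g:=\gcd(i,u,c)$. Then
\begin{equation}\label{eq:secant}
k-i\leq g\delta\qquad\text{and}\qquad i(i-1)\leq g\gamma .
\end{equation}
In particular, $k\leq(\gamma+1)(\delta+1)$.
\end{lemma}

\begin{proof}
Let $F:=\Fix(G_{(C)})$. Consider the $G$-invariant set of pairs $(\alpha,\beta)$ such
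that $\beta$ lies outside the class of $\alpha$ and is fixed by the pointwise
stabiliser of that class. Each point is the first entry of $|F\setminus C|$ such pairs,
so $s$ divides $|F\setminus C|$ by Lemma~\ref{count}(i). By transitivity, each point
$\beta$ is also the second entry of $|F\setminus C|$ pairs. The corresponding points
$\alpha$ form a union of classes, so $c$ divides $|F\setminus C|$. Thus $cs$ divides
$|F\setminus C|$. But $|F|<2r=2ns\leq cs$ by Lemma~\ref{fix}(i), and therefore $F=C$.

By Lemma~\ref{fix}(i) again, the $csd_i/u$ lines that meet $C$ in $i$ points are
pairwise disjoint outside $C$. There are $v-c=c\delta s$ points outside $C$, so
\[
d_i(k-i)\leq\delta u .
\]
Also $d_i\,i(i-1)\leq\gamma u$ by Lemma~\ref{count}(iii). By Lemma~\ref{count}(iv), $u$
divides $gd_i$, so $u\leq gd_i$, and (\ref{eq:secant}) follows.

Such an $i$ exists because $c\geq2$. As $g\leq i$, the inequalities (\ref{eq:secant})
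give $k\leq i(\delta+1)$ and $i\leq\gamma+1$.
\end{proof}

\begin{proposition}\label{faithful}
Under the {\sc Hypothesis}, $G_{(C)}=1$. Thus $H$ acts faithfully and primitively on $C$.
\end{proposition}

\begin{proof}
Suppose that $G_{(C)}\neq1$, and first that $c\notin\{4,6,10,15\}$. Then $c\geq2n$ by
the list, so Lemma~\ref{secant} applies. The inequality $k\leq(\gamma+1)(\delta+1)$
holds only for the eight starred entries of the list, so
\[
c\in\{17,22,29,33,34,45,76,82,134\}.
\]
Now use (\ref{eq:secant}) with $g\leq\gcd(u,c)$. For $c=22$ it gives $i\geq6$ and
$i(i-1)\leq6$. In every other case it gives $i\geq8$ and $i(i-1)\leq38$. Both
conclusions are absurd.

It remains to exclude
\[
(c,d,k)=(4,34,10),\ (6,76,14),\ (10,82,14),\ (15,134,42).
\]
In these cases $b\leq3690$. Let $\Sigma$ be the set of classes that meet a given line in
exactly one point. By Lemma~\ref{count}(iii),
\[
8\leq k-\gamma u\leq|\Sigma|\leq k<d/2 .
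\]
The number of images of $\Sigma$ under $G$ divides $b$, and $b<\binom d8$. So $G^\cC$
does not contain $A_d$. By Theorem~\ref{thm:RD}(i), $d=82$ and $\PSL(2,81)$ is normal in
$G^\cC$. Here $\gamma u=2$, so $|\Sigma|=12$. Since $27$ does not divide $b=3690$, some
subgroup of order 9 in $\PSL(2,81)$ leaves $\Sigma$ invariant. Such a subgroup fixes one
class, and its other orbits on $\cC$ have length 9. This contradicts $|\Sigma|=12$.
\end{proof}

\begin{corollary}\label{cent}
Under the {\sc Hypothesis}, let $N$ be a non-trivial normal subgroup of $G$ contained in
$G_{(\cC)}$. Then $C_G(N)$ is semiregular on $\cP$, has odd order, and is soluble.
\end{corollary}

\begin{proof}
By Proposition~\ref{faithful}, $N$ is transitive on each class. So an element of
$C_G(N)$ that fixes a point fixes its class pointwise, and is the identity. By
Lemma~\ref{fix}(ii), $C_G(N)$ contains no involution. Solubility follows from~\cite{FT}.
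\end{proof}

\section{Analysing the $G$-normal and quasiprimitive cases}\label{sect:cases}

The {\sc Hypothesis} is in force until the end of Subsection~\ref{sub:qp}.

\subsection{The $G$-normal case}

A partition is \emph{$G$-normal} if its classes are the orbits of a normal subgroup of
$G$. The idea of examining the centraliser of that subgroup comes
from~\cite[Section 8]{BDLNPZ}, and is also used in~\cite{GTZ}.

\begin{lemma}\label{soluble}
The group $G$ has no non-trivial soluble normal subgroup.
\end{lemma}

\begin{proof}
Otherwise $G$ has a minimal normal subgroup $N\cong Z_p^a$. If $N$ were transitive, then
$G$ would be primitive. So we may take $\cC$ to be the set of $N$-orbits. By
Corollary~\ref{cent}, $Y:=C_G(N)$ is semiregular and soluble of odd order. As $N\leq Y$,
we have $c=p^a$ with $p$ odd.

If $Y\neq N$, then the $Y$-orbits are longer than the classes. So $Y$ induces a
non-trivial soluble normal subgroup of odd order in the primitive group $G^\cC$, and $d$
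is an odd prime power. No entry of the list has both $c$ and $d$ odd prime powers.

Hence $Y=N$, and $G^\cC$ is a section of $\GL(a,p)$. The group $G^\cC$ is not regular,
since $s>1$, so it is not abelian and $a\geq2$. By the list, $(c,d)$ is one of
\[
(3^3,\,11\cdot19),\qquad(3^4,\,3\cdot7),\qquad(7^3,\,4\cdot43),\qquad(19^2,\,16).
\]
In the first three cases $d$ does not divide $|\GL(a,p)|$. In the last case $G^\cC$ is
2-transitive of degree 16. It is then affine or contains $A_{16}$, so it has a subgroup
$Z_2^4$. However, the Sylow 2-subgroups of $\GL(2,19)$ are semidihedral of order 16.
\end{proof}

\begin{proposition}\label{as}
The group $G$ acts faithfully on $\cC$, and is almost simple.
\end{proposition}

\begin{proof}
Suppose that $K:=G_{(\cC)}\neq1$. By Proposition~\ref{faithful} and
Lemma~\ref{prim}(ii), $H$ is affine or almost simple, so its socle $T$ lies in $K$. If
$T$ were a $p$-group, then $O_p(K)$ would contradict Lemma~\ref{soluble}. So $T$ is
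non-abelian and simple. It is the socle of $K$, and hence is normal in $G$. By
Corollary~\ref{cent} and Lemma~\ref{soluble}, $C_G(T)=1$. Thus $G^\cC$ is a section of
$\Out(T)$, and Lemma~\ref{index}(i) gives
\[
ds\leq|G^\cC|\leq|\Out(T)|\leq3\log_2c<45 .
\]
By the list, $(c,d)=(34,4)$ or $(76,6)$. Then $T=A_c$ by Theorem~\ref{thm:RD}(i), and
$|\Out(T)|=2<ds$, a contradiction.

So $G\cong G^\cC$, and $G$ is almost simple by Lemmas~\ref{prim}(ii) and~\ref{soluble}.
\end{proof}

\subsection{The quasiprimitive case}\label{sub:qp}

We now regard $G$ as an almost simple primitive group on $\cC$, with stabiliser $H$.

\begin{proposition}\label{not2t}
The group $G$ is not $2$-transitive on $\cC$.
\end{proposition}

\begin{proof}
We go through the parts of Theorem~\ref{thm:2t}, with $m=d$ and $M=H$, using the fact
that $H$ is a primitive group of degree $c$.

(i) Since $O_p(H)\neq1$, the degree $c$ is a power of $p$. So is $s$, as it divides
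$d-1$. But $c$ and $s$ are coprime and greater than 1.

(ii) The abelian normal subgroup of $H$ is regular on $C$. So $c=q^{a-1}$ is a proper
power of a prime, and $c<d<2c$. The list forces $(c,d,k)=(16,31,12)$, and so
$G=\PSL(5,2)$. As in~\cite{BDLNPZ}, we use the prime 7. An element $t$ of order 7 fixes
exactly three classes. On each of them it induces a non-identity affine transformation
of $\mathbb F_2^4$, which has exactly two fixed points. So $t$ fixes six points. A line
through two of these has 12 points, so it contains exactly five fixed points. Joining
one of the five to the sixth gives a line with exactly two fixed points, a contradiction.

(iii) If $d\leq10$, then $(d,c)=(6,76)$, $(8,29)$ or $(10,82)$, and $c$ does not divide
$d!$. Otherwise $H$ is $A_{d-1}$ or $S_{d-1}$ with $d\geq12$, and $c<\binom{d-1}3$ by the
list. (For $d\geq18$ this already follows from $\gamma\leq38$.) By
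Lemma~\ref{index}(ii), $c=d-1$ or $c=\binom{d-1}2$. Then $s$ divides $2c$, although
$s\geq3$ and $\gcd(s,c)=1$.

(iv) and (v) If $(d,c)=(136,28)$ or $(528,32)$, then $\gamma=1$. So $H$, which is
${\rm O}^+(8,2)$ or ${\rm O}^+(10,2)$, would be a 2-transitive group, contrary to
Theorem~\ref{thm:2t}. The other possibilities in the list are shown below, each with a
prime that divides $c$ but not $|G|$.
\begin{center}\footnotesize
\begin{tabular}{|c|ccccccccccc|}\hline
$d$&12&15&22&22&24&24&28&36&120&176&276\\
$c$&133&134&29&43&139&369&136&141&1548&3501&26\\
prime&19&67&29&43&139&41&17&47&43&389&13\\ \hline
\end{tabular}
\end{center}
Since $c$ divides $|G|$, none of them occurs.
\end{proof}

By Lemma~\ref{prim}(iii), we now know that
\begin{equation}\label{eq:delta}
\delta\geq3,\qquad\text{or}\qquad \delta=2\ \text{ and $s$ is even.}
\end{equation}

\begin{proposition}\label{final}
The {\sc Hypothesis} cannot hold.
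\end{proposition}

\begin{proof}
{\sc Case $d<2500$.}\quad The values of $d$ in the list that satisfy (\ref{eq:delta}) are
the degrees named in parts (ii) and (iii) of Theorem~\ref{thm:RD}. By
Proposition~\ref{not2t}, the socle $T$ of $G$ therefore appears in
Table~\ref{tab:socles}.

\begin{table}[ht]
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|l|c|}\hline
$d$&$c$&$s$&$T$&divisor of $cds$\\ \hline
21&21 or 81&10&$\PSL(2,7)$, $A_7$&49 or 81\\
40&157&13&$\PSp(4,3)$&157\\
45&45&11&$A_6$, $A_{10}$, $\PSp(4,3)$&11\\
85&43&21&$\PSp(4,4)$&43\\
136&28&27&$\PSL(2,16)$, $\PSL(2,17)$, $\PSp(4,4)$&7\\
276&26&25&$\PSL(2,23)$, $M_{24}$&13\\
369&24&23&$\PSL(2,81)$&23\\
528&32&31&$\PSL(2,32)$, $\Omega^-(10,2)$&$2^9\cdot31$\\
657&657&328&$\PSL(3,8)$&41\\ \hline
136&28&27&$A_{17}$, $\Omega^-(8,2)$&\\
276&26&25&$A_{24}$&\\
528&32&31&$A_{33}$&\\ \hline
\end{tabular}
\caption{Socles of the almost simple primitive groups of degree $d$ that are not
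2-transitive\label{tab:socles}}
\end{center}
\end{table}

In the upper part of the table, the last column gives a divisor of $cds$ that does not
divide $|\Aut(T)|$. This contradicts Lemma~\ref{count}(ii). The same lemma excludes
$\Omega^-(8,2)$, whose non-trivial subdegrees 63 and 72 are not multiples of 27. The
three remaining groups act on unordered pairs, and in each case $\gamma=1$. So $H$ would
be a 2-transitive group of degree 28, 26 or 32 with a normal subgroup $A_{15}$, $A_{22}$
or $A_{31}$ respectively. By Theorem~\ref{thm:2t} there is no such group.

\smallskip\noindent
{\sc Case $d\geq2500$.}\quad By (\ref{eq:delta}) and the list,
\[
c\in\{176,184,240,320,464,536,544,603,696,783,848,1304\},
\]
and either $\gamma=1$, or $\gamma=2$ and $s$ is odd. None of these values of $c$ is a
prime power, so $H$ is almost simple and 2-transitive on $C$, by Lemma~\ref{prim}. By
Theorem~\ref{thm:2t}, its socle $S$ is $A_c$, or $\PSL(2,c-1)$ with $c-1$ one of the
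primes 239, 463, 1303, or $HS$ with $c=176$.

Since $G$ is faithful on $\cC$, the group $S$ has an orbit on $\cC$ of length $\ell>1$.
As $S$ is normal in $H$, the number $\ell$ divides a subdegree $es$ of $G^\cC$, where
$e\leq\delta\leq38$. Now $\gcd(c,s)=1$ and $c\geq176$, so
\[
c\nmid\ell\qquad\text{and}\qquad \ell\leq38(c-1)<\binom{c-1}2 .
\]
Parts (ii) and (iii) of Lemma~\ref{index} leave only $S=HS$. Then $H=S$, because the
action of degree 176 does not extend to $HS.2$~\cite{ATLAS}. Hence $\ell=175e$ with
$e\leq\delta=20$. This contradicts Lemma~\ref{index}(iv).
\end{proof}

\subsection{Proof of Theorem~\ref{main} and final remarks}

Let $\cS$ be as in Theorem~\ref{main}. By Proposition~\ref{final}, $\gcd(k,v)=1$. Hence
$k=k^{(r)}\leq8$, and Theorem~\ref{thm:CM} completes the proof.\qed

\medskip
The assumption $u\geq2$ is needed in Proposition~\ref{faithful}. If the points of
$\PG(2,4)$ are identified with $Z_{21}$ by means of a Singer cycle, then the multiplier 8
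fixes the class $3Z_{21}$ pointwise.

The argument depends on the classification of finite simple groups through the results
of Subsection~\ref{sub:quoted}. Theorems~\ref{thm:CM} and~\ref{thm:RD} come from
classifications that were themselves obtained with the help of computers. The proof
in~\cite{BDLNPZ} also uses both of these classifications, and Theorem~\ref{thm:2t}.

\begin{thebibliography}{99}

\bibitem{BDLNPZ} A. Betten, A. Delandtsheer, M. Law, A. C. Niemeyer, C. E. Praeger and
S. Zhou. Linear spaces with a line-transitive point-imprimitive automorphism group and
Fang-Li parameter $\gcd(k,r)$ at most eight. arXiv:math/0701629, 2007. See also
{\em Acta Math. Sin. (Engl. Ser.)}, 25:1399--1436, 2009.

\bibitem{Block} R. E. Block. On the orbits of collineation groups.
{\em Math. Z.}, 96:33--49, 1967.

\bibitem{Cam} P. J. Cameron. Finite permutation groups and finite simple groups.
{\em Bull. London Math. Soc.}, 13:1--22, 1981.

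\bibitem{CM} A. R. Camina and S. Mischke. Line-transitive automorphism groups of linear
spaces. {\em Electron. J. Combin.}, 3(1):R3, 1996.

\bibitem{CP} A. R. Camina and C. E. Praeger. Line-transitive automorphism groups of
linear spaces. {\em Bull. London Math. Soc.}, 25:309--315, 1993.

\bibitem{CS} A. Camina and J. Siemons. Block transitive automorphism groups of
$2$-$(v,k,1)$ block designs. {\em J. Combin. Theory Ser. A}, 51:268--276, 1989.

\bibitem{ATLAS} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson.
{\em Atlas of finite groups}. Oxford University Press, 1985.

\bibitem{Davies} D. H. Davies. PhD thesis, University of East Anglia, 1987.

\bibitem{DD} A. Delandtsheer and J. Doyen. Most block-transitive $t$-designs are
point-primitive. {\em Geom. Dedicata}, 29:307--310, 1989.

\bibitem{DNP} A. Delandtsheer, A. C. Niemeyer and C. E. Praeger. Finite line-transitive
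linear spaces: parameters and normal point-partitions. {\em Adv. Geom.}, 3:469--485, 2003.

\bibitem{DM} J. D. Dixon and B. Mortimer. {\em Permutation groups}. Springer, 1996.

\bibitem{FangLi} W. D. Fang and H. L. Li. A generalization of the Camina--Gagen theorem.
{\em J. Math. (Wuhan)}, 13:437--442, 1993.

\bibitem{FT} W. Feit and J. G. Thompson. Solvability of groups of odd order.
{\em Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{GTZ} H. Guan, D. Tian and S. Zhou. Line-transitive point-imprimitive linear
spaces with Fang-Li parameter $\gcd(k,r)$ at most 10. arXiv:1112.3432, 2011.

\bibitem{GMP} R. M. Guralnick, A. Mar\'oti and L. Pyber. Normalizers of primitive
permutation groups. {\em Adv. Math.}, 310:1017--1063, 2017.

\bibitem{Hall} M. Hall, Jr. Uniqueness of the projective plane with 57 points.
{\em Proc. Amer. Math. Soc.}, 4:912--916, 1953; correction, 5:994--997, 1954.

\bibitem{HGW} W. Hao, H. Guan and Y. Wang. Line-transitive point-imprimitive linear
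spaces with Fang-Li parameter $\gcd(k,r)$ at most 12.
{\em Electron. J. Combin.}, 31(2):P2.10, 2024.

\bibitem{Hup} B. Huppert. {\em Endliche Gruppen I}. Springer, 1967.

\bibitem{NNOPP} W. Nickel, A. C. Niemeyer, C. M. O'Keefe, T. Penttila and C. E. Praeger.
The block-transitive, point-imprimitive $2$-$(729,8,1)$ designs.
{\em Appl. Algebra Engrg. Comm. Comput.}, 3:47--61, 1992.

\bibitem{RD} C. M. Roney-Dougal. The primitive permutation groups of degree less than
2500. {\em J. Algebra}, 292:154--183, 2005.

\end{thebibliography}

\appendix
\section{Appendix: the parameter list}\label{appx}

These are the solutions with $\gamma\leq\delta$ found in Proposition~\ref{list}. A star
marks the entries with $nu\leq(\gamma+1)(\delta+1)$. Up to the order of $c$ and $d$, the
entries agree with the numerical parameters having $k^{(v)}>1$ in the appendix
to~\cite{BDLNPZ}.

{\footnotesize
\begin{longtable}{|c|c|l|}\hline
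$n$&$\gamma,\delta$&$(u,s;\,c,d)$\\ \hline\endhead
\hline\endfoot
3&1,1&(2,13; 14,14), (4,31; 32,32), (8,67; 68,68), (16,139; 140,140)\\
 &1,2&(4,15; 16,31), (20,87; 88,175)\\
 &1,4&(4,7; 8,29)\\
 &1,5&(16,27; 28,136)\\ \hline
4&2,2&(3,10; 21,21), (9,34; 69,69)\\
 &2,6&(15,19; 39,115)\\ \hline
5&1,1&(2,43; 44,44), (4,93; 94,94), (6,143; 144,144),\\
 &   &(12,293; 294,294), (18,443; 444,444), (36,893; 894,894)\\
 &1,2&(2,21; 22,43), (6,71; 72,143), (14,171; 172,343), (42,521; 522,1043)\\
 &1,3&(6,47; 48,142), (24,197; 198,592)\\
 &1,4&(6,35; 36,141), (54,335; 336,1341)\\
 &1,6&(6,23; 24,139)\\
 &1,7&(12,41; 42,288)\\
 &1,8&(6,17; 18,137)\\
 &1,11&(2,3; 4,34)$^*$, (24,53; 54,584)\\
 &1,12&(6,11; 12,133)\\
 &1,17&(22,31; 32,528)\\
 &2,2&(49,304; 609,609)\\
 &2,4&(3,8; 17,33)$^*$\\
 &2,8&(7,10; 21,81)\\
 &3,3&(8,21; 64,64)\\ \hline
6&2,4&(5,21; 43,85)\\ \hline
7&1,1&(2,89; 90,90), (4,187; 188,188), (8,383; 384,384),\\
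 &   &(16,775; 776,776), (32,1559; 1560,1560), (64,3127; 3128,3128)\\
 &1,2&(8,191; 192,383), (24,583; 584,1167), (72,1759; 1760,3519)\\
 &1,3&(2,29; 30,88), (8,127; 128,382), (20,323; 324,970),\\
 &   &(80,1303; 1304,3910)\\
 &1,4&(8,95; 96,381)\\
 &1,5&(2,17; 18,86), (12,115; 116,576), (32,311; 312,1556)\\
 &1,6&(8,63; 64,379), (104,847; 848,5083)\\
 &1,8&(8,47; 48,377)\\
 &1,9&(2,9; 10,82)$^*$, (128,695; 696,6256)\\
 &1,11&(6,25; 26,276), (72,319; 320,3510)\\
 &1,12&(8,31; 32,373)\\
 &1,13&(32,119; 120,1548)\\
 &1,15&(2,5; 6,76)$^*$\\
 &1,16&(8,23; 24,369)\\
 &1,17&(64,183; 184,3112)\\
 &1,18&(200,543; 544,9775)\\
 &1,19&(208,535; 536,10166)\\
 &1,20&(72,175; 176,3501)\\
 &1,24&(8,15; 16,361)\\
 &1,29&(12,19; 20,552)\\
 &1,31&(152,239; 240,7410)\\
 &1,38&(360,463; 464,17595)\\
 &2,2&(3,34; 69,69), (27,328; 657,657)\\
 &2,3&(90,733; 1467,2200)\\
 &2,5&(36,175; 351,876)\\
 &2,9&(144,391; 783,3520)\\
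 &2,10&(51,124; 249,1241)\\
 &2,13&(36,67; 135,872)\\
 &2,16&(9,13; 27,209)\\
 &2,17&(72,103; 207,1752)\\
 &2,19&(6,7; 15,134)$^*$, (234,301; 603,5720)\\
 &3,3&(10,53; 160,160), (100,543; 1630,1630)\\
 &3,4&(2,7; 22,29)$^*$\\
 &3,6&(130,353; 1060,2119)\\
 &3,12&(10,13; 40,157)\\
 &4,5&(44,107; 429,536)\\
 &4,8&(3,4; 17,33)$^*$\\
 &5,5&(8,15; 76,76)\\
 &5,6&(12,19; 96,115)\\ \hline
8&2,2&(5,77; 155,155), (25,397; 795,795)\\
 &2,6&(7,36; 73,217)\\
 &2,10&(15,47; 95,471)\\
 &4,4&(3,11; 45,45)$^*$, (9,35; 141,141)\\
\end{longtable}}

\end{document}
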